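\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Sch{{\mathcal S}}
\newcommand\KK{{\mathcal K}}
\newcommand\FF{{\mathcal F}}
\newcommand\GG{{\mathcal G}}

\begin{document}

\title{Calabi's surfaces, systoles, and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Calabi's conjecture on the least systolic area in genus
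three.  The counterexample is a nonpositively curved flat surface with
twenty conical singularities.  Its systolic area is $1.4503\ldots$,
against $1.5155\ldots$ for Calabi's metric on the Klein quartic.  It
is the equality case of an optimal systolic inequality for
nonpositively curved metrics conformal to Schmutz's surface.  Using a
second variation formula and the period of an elliptic curve, we also
show that neither of Calabi's two surfaces is even a local minimum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed Riemannian surface $M$ which is not simply connected,
write $\sys(M)$ for the length of a shortest noncontractible loop.
The \emph{systolic area} of $M$ is
\[
\sigma(M)=\frac{\area(M)}{\sys(M)^2}.
\]
The classical optimal inequalities of Loewner, Pu~\cite{Pu} and
Bavard~\cite{Bav} for the torus, the projective plane and the Klein
bottle read, respectively,
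\[
\sigma\geq\frac{\sqrt3}{2},\qquad \sigma\geq\frac2\pi,\qquad
\sigma\geq\frac{2\sqrt2}{\pi}.
\]
Under the assumption of nonpositive curvature, Katz and Sabourau found
the optimal inequalities in genus two~\cite{KS06} and on Dyck's
surface~\cite{KS15}.  They also proved that in every genus the
extremal nonpositively curved metrics are flat with finitely many
conical singularities~\cite{KS21}.

In genus three the subject has been guided by two examples of
Calabi~\cite{Cal}.  Both are glued from equilateral triangles.  The
first, $\KK$, has $56$ triangles and is conformal to the Klein
quartic.  The second, $\FF$, has $32$ triangles and is conformal to
the Fermat quartic.  They satisfy
\[
\sigma(\KK)=\frac{7\sqrt3}{8}\simeq1.51554,\qquad
\sigma(\FF)=\frac{8\sqrt3}{9}\simeq1.53960.
\]
Each minimizes $\sigma$ in its conformal class and satisfies Calabi's
Euler--Lagrange conditions.  Calabi put both forward as local minima
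of $\sigma$, and conjectured that $\KK$ is the absolute minimum in
genus three.  Sabourau~\cite{Sab} proved that both are critical for a
class of metric variations, and $\sigma(\KK)$ has remained the lowest
known value; see \cite[\S4]{KS24}.  We show that the conjecture is
false, even among nonpositively curved metrics.

\begin{theorem}\label{thm:A}
There is a nonpositively curved piecewise flat surface $\Sch_{\leq0}$
of genus three whose systolic area is
\[
\sigma_0=\left(\frac{12533-1261\sqrt{97}}{54}\right)^{1/2}
\simeq1.45035<\frac{7\sqrt3}{8}.
\]
\end{theorem}

The conformal class of $\Sch_{\leq0}$ is that of the curve
$y^4=x^3-1$.  This is the $(2,3,12)$ triangle surface which
Schmutz~\cite{Sch} conjectured to have the largest systole among
hyperbolic surfaces of genus three; we call it \emph{Schmutz's
surface}.  The idea of looking in this class is due to Katz and
Sabourau, who asked in \cite[\S4]{KS24} for its optimal nonpositively
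curved metric, and whether that metric improves on Calabi's.  The next
result completes the answer.

\begin{theorem}\label{thm:B}
Let $g$ be a nonpositively curved metric conformal to Schmutz's
surface, possibly with conical singularities of angle at least $2\pi$.
Then
\[
\area(g)\geq\sigma_0\,\sys(g)^2,
\]
with equality exactly when $g$ is homothetic to $\Sch_{\leq0}$.  The
constant is optimal among smooth metrics as well.
\end{theorem}

Calabi's surfaces also fail to be minimal locally.

\begin{theorem}\label{thm:C}
Let $(X,g)$ be either $\KK$ or $\FF$.  There is a smooth family of
metrics $g_\varepsilon$, equal to $g$ for $\varepsilon=0$ and equal to
$g$ on a fixed neighborhood of the conical singularities, such that
\[
\sigma(g_\varepsilon)\leq\sigma(g)-\kappa\,\varepsilon^2
\]
for some $\kappa>0$ and all small $\varepsilon>0$.
\end{theorem}

The gain is of second order, so there is no conflict with~\cite{Sab}.
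The metrics $g_\varepsilon$ are not required to be nonpositively
curved.

We do not determine the infimum of $\sigma$ in genus three, with or
without a curvature bound.  In \cite{KS15} it is asked whether the
extremal hyperbolic surface and the extremal nonpositively curved
surface of genus three are conformally equivalent.
Theorem~\ref{thm:A} rules out the Klein and Fermat classes for the
latter.  Together with Schmutz's conjecture, a positive answer to the
following would settle that question.

\begin{question}
Does $\Sch_{\leq0}$ have the least systolic area among all
nonpositively curved surfaces of genus three?
\end{question}

We describe $\Sch_{\leq0}$ in Section~\ref{sec:descr} and prove
Theorems~\ref{thm:A} and~\ref{thm:B} in Sections~\ref{sec:sys}
and~\ref{sec:area}.  Sections~\ref{sec:bands}--\ref{sec:local} are
independent of these and prove Theorem~\ref{thm:C}.

Flattening the triangles of a triangle surface is the device used in
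genus two in~\cite{KS06}, and averaging over systolic loops goes back
to Loewner.  The description of a metric by three closed forms of unit
norm is Calabi's~\cite{Cal}; see also Bryant~\cite{Bry}.  The area
identity in Lemma~\ref{lem:second} is in the spirit of
Ivanov~\cite{Iva}, and the indefinite area form on twisted cohomology
appears in Veech~\cite{Vee}.  The further ingredients are:
\begin{enumerate}
\item a nonnegative piecewise quadratic potential, which compares
length with area for subharmonic conformal factors;
\item a cohomological formula for the second variation of the area of
a surface glued from equilateral triangles;
\item the period of an elliptic curve over $\mathbb Q(\sqrt{-7})$,
which decides the sign of this variation for $\KK$.
\end{enumerate}

\section{Description of the new surface}\label{sec:descr}

\subsection{Construction}
Fix $\varphi\in(\frac{\pi}{12},\frac\pi6)$.  We define a surface
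$\Sch_\varphi$ as follows.
\begin{enumerate}
\item Take the cyclic cover of degree four of the boundary of a
regular tetrahedron, branched at the four vertices, with the same
generator $\rho$ of the deck group as monodromy around each vertex.
By the Riemann--Hurwitz formula it has genus three.
\item Lift the barycentric subdivision.  This gives $96$ triangles
$OMC$, where $O$ lies over a vertex, $M$ over the midpoint of an edge
and $C$ over the center of a face.
\item Make each triangle Euclidean, with $OM=1$, a right angle at $M$
and angle $\varphi$ at $O$.
\end{enumerate}
Clearly
\begin{equation}\label{eq:area}
\area(\Sch_\varphi)=48\tan\varphi.
\end{equation}

\subsection{Conical singularities}
The $24$ points $M$ are smooth.  The four points $O$ have total angle
$24\varphi$, and the sixteen points $C$ have total angle
$3\pi-6\varphi$.  Both angles exceed $2\pi$, so $\Sch_\varphi$ is
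locally ${\rm CAT}(0)$.  In particular, a closed geodesic is
noncontractible and has least length in its free homotopy class.

\subsection{Symmetries and conformal class}
All symmetries of the tetrahedron lift to isometries of
$\Sch_\varphi$, and the lifts of rotations commute with $\rho$.  Any
two triangles are conformally equivalent.  By Schwarz reflection, the
conformal class of $\Sch_\varphi$ is therefore independent of
$\varphi$ and equal to that of Schmutz's surface.

\subsection{Cells}
The $24$ triangles around a point $O$ form an embedded closed disk,
which we call a \emph{cell}.  It is a regular dodecagon with a conical
point at its center.  The boundaries of the four cells form a
trivalent graph $\GG$.  This graph is an unramified fourfold cover of
the dual graph $K_4$ of the tetrahedron.  Two cells share four sides,
which are permuted by $\rho$.

\subsection{Systolic loops}\label{sub:loops}
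Let $M$ be the midpoint of a side shared by two cells $D$ and $D'$.
Seen from the center of either cell, $M$ and $\rho M$ are at angle
$6\varphi<\pi$.  They are thus joined by a straight \emph{chord} of
length $2\sin3\varphi$ in $D$, and by another one in $D'$.

The half-turn of the tetrahedron which fixes the image of $M$ has a
lift fixing $M$.  This lift commutes with $\rho$, so it is a rotation
by $\pi$ both at $M$ and at $\rho M$, and it exchanges the two chords.
Their union is therefore a closed geodesic.  We obtain $24$ closed
geodesics $\gamma_1,\dots,\gamma_{24}$ of length $4\sin3\varphi$.
Each cell contains twelve of their chords.

\subsection{The optimal angle}
Put $c=1+2\cos2\varphi$, so that
\begin{equation}\label{eq:trig}
\sin3\varphi=c\sin\varphi,\qquad \cos3\varphi=(c-2)\cos\varphi,\qquad
\cos^2\varphi=\frac{c+1}4.
\end{equation}
We define $\Sch_{\leq0}$ to be $\Sch_\varphi$ for the angle
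$\varphi\simeq21.245^\circ$ given by
\begin{equation}\label{eq:c}
3c^2-5c-6=0,\qquad\text{that is,}\qquad c=\frac{5+\sqrt{97}}6.
\end{equation}

\section{Computation of the systole}\label{sec:sys}

\begin{lemma}\label{lem:girth}
Every cycle of $\GG$ has at least six edges.
\end{lemma}

\begin{proof}
A cycle projects to a closed path in $K_4$ without backtracking.  If
such a path has fewer than six edges, it is a triangle or a
quadrilateral.  It then bounds a disk containing one or two branch
points, so its lifts are not closed.
\end{proof}

\begin{proposition}\label{prop:sys}
We have $\sys(\Sch_\varphi)=4\sin3\varphi$.
\end{proposition}

\begin{proof}
By Subsection~\ref{sub:loops}, only the lower bound needs proof.
Measure an arc of $\GG$ by the angle it subtends at the center of an
adjacent cell.  The result is the same for both adjacent cells, and
each edge has angular length $2\varphi$.

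Let $\gamma$ be a systolic loop.  Cut it into arcs, each lying in a
cell and having its endpoints on $\GG$.  Replace the $i$th arc by the
shorter boundary arc of its cell with the same endpoints, and let
$\vartheta_i$ be the angular length of this boundary arc.  The result
is a loop in $\GG$ homotopic to $\gamma$.  Boundary points of a cell
are at distance at least $1$ from its center.  By the law of cosines
in a cone,
\[
\length(\gamma)\geq\sum_i f(\vartheta_i),\qquad\text{where}\quad
f(\vartheta)=2\sin\frac{\min(\vartheta,\pi)}2.
\]
The function $f$ is nondecreasing, concave and subadditive.  We must
show that $\length(\gamma)\geq2f(6\varphi)$.

\underline{Case 1:} All $\vartheta_i$ are at most $6\varphi$.  By
concavity, $f(\vartheta_i)\geq\vartheta_if(6\varphi)/6\varphi$.
Lemma~\ref{lem:girth} gives $\sum\vartheta_i\geq12\varphi$, and the
bound follows.

\underline{Case 2:} One of the angles, say $\vartheta_1$, exceeds
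$6\varphi$, and $\sum_{i>1}\vartheta_i\geq6\varphi$.  The bound
follows from monotonicity and subadditivity.

\underline{Case 3:} We have $\vartheta_1>6\varphi$ and
$\sum_{i>1}\vartheta_i<6\varphi$.  Let $D$ be the cell containing the
first arc.  The remaining boundary arcs form a path in $\GG$, shorter
than three edges, with endpoints on $\partial D$.  Remove its
backtracking.  It must leave $\partial D$, since $\gamma$ is
noncontractible.

Now $\partial D$ is the full preimage of a triangle of $K_4$, and the
other edges of $K_4$ join this triangle to the fourth vertex.  Hence
every excursion from $\partial D$ consists of exactly two edges, and
our path makes exactly one.  These two edges are consecutive sides of
a cell $D'\neq D$.  Along $\partial D'$ they are flanked by two sides
shared with $D$, with midpoints $M$ and $\rho M$.  As $D$ and $D'$ are
disks, $\gamma$ is homotopic to one of the geodesics $\gamma_j$, up to
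orientation.  So its length is at least $4\sin3\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:area}, \eqref{eq:trig} and Proposition~\ref{prop:sys},
\[
\sigma(\Sch_\varphi)=\frac{3\tan\varphi}{\sin^23\varphi}
=\frac6{c^2\sin2\varphi}.
\]
For the value \eqref{eq:c} we have $c^2=(61+5\sqrt{97})/18$ and
$\sin^22\varphi=(23+\sqrt{97})/72$, which gives $\sigma_0$.
\end{proof}

\begin{remark}
The angle $\varphi=20^\circ$ already gives a counterexample, with
$\sigma=4\tan20^\circ\simeq1.4559$.
\end{remark}

\section{Area lower bound in Schmutz's conformal class}
\label{sec:area}

In this section $\varphi$ is given by \eqref{eq:c}.  We write $g_0$
for the metric of $\Sch_{\leq0}$ and $dA_0$ for its area measure.  Set
\[
h=\cos3\varphi,\qquad\lambda=\frac1{c\cos\varphi}.
\]

\begin{lemma}\label{lem:psi}
There is a Lipschitz function $\psi\geq0$ on $\Sch_{\leq0}$ with the
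following properties.  Near each conical singularity, $\psi=r^2/2$,
where $r$ is the distance to the singularity.  Moreover,
\begin{equation}\label{eq:lap}
\Delta\psi=2\,dA_0-\lambda\sum_{j=1}^{24}ds_j,
\end{equation}
where $ds_j$ is the $g_0$-length measure on $\gamma_j$.
\end{lemma}

\begin{proof}
Each of the twelve chords of a cell cuts off a flat polygon which does
not contain the center.  Let $d_k$ be the distance to the line of the
$k$th chord on this polygon, extended by zero to the rest of the cell.
With $r$ the distance to the center, define
\[
\psi=\frac{r^2}2-\lambda\sum_{k=1}^{12}d_k
\]
on each cell.  This function is invariant under the symmetries of
Section~\ref{sec:descr}, so it is continuous across $\GG$.  It
satisfies \eqref{eq:lap} inside the cells, and equals $r^2/2$ near the
points $O$.

Place one triangle in the plane, with $O=(0,0)$, $M=(1,0)$ and
$C=(1,\tan\varphi)$.  Three chords meet its interior.  They lie at
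distance $h$ from $O$, and their unit normals $n_1,n_2,n_3$ have
arguments $-\varphi,\varphi,3\varphi$.  On the triangle,
\begin{equation}\label{eq:min}
\psi(x)=\min_{I\subset\{1,2,3\}}
\Big(\frac{|x|^2}2-\lambda\sum_{k\in I}(n_k\cdot x-h)\Big).
\end{equation}
Since $n_1+n_2+n_3=c(\cos\varphi,\sin\varphi)$, we have
$\lambda(n_1+n_2+n_3)=C$.  By \eqref{eq:trig} and \eqref{eq:c},
\[
3\lambda h=\frac{3(c-2)}c=\frac2{c+1}=\frac{|C|^2}2.
\]
The term $I=\{1,2,3\}$ in \eqref{eq:min} is therefore $|x-C|^2/2$.
All three chords cut off the side $MC$, so $\psi$ equals this term
near every point of the side other than $M$.  This gives the required
form near $C$.  It also shows that the normal derivative of $\psi$
vanishes along $\GG$, so \eqref{eq:lap} holds on the whole surface.

It remains to check that $\psi\geq0$.  The terms with $|I|=0$ or $3$
are nonnegative.  If $|I|=1$ or $2$, completing the square bounds the
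term from below by
\[
|I|\lambda h-\tfrac12\lambda^2|I|^2\geq|I|\lambda(h-\lambda).
\]
Finally, $h/\lambda=c(c-2)(c+1)/4=c^2/6>1$, because $c>2.47$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $g=v^2g_0$.  Away from the singularities of $g_0$, the function
$v$ is continuous, and $\log v$ is subharmonic by the curvature
assumption.  Hence $v$ is subharmonic there.  It is square integrable
because $g$ has finite area.

Let $\chi_\eta$ be a cutoff function which vanishes within distance
$\eta$ of the singularities of $g_0$, equals $1$ beyond distance
$2\eta$, and has derivatives of order $k\leq2$ bounded by
$O(\eta^{-k})$.  The function $\chi_\eta\psi$ is nonnegative and its
Laplacian is a measure.  Convolving it with a radial kernel of the
flat metric, we get $\int v\,\Delta(\chi_\eta\psi)\geq0$.  Since
$\psi=r^2/2$ near the singularities, the difference
$\Delta(\chi_\eta\psi)-\Delta\psi$ is uniformly bounded and supported
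in the disks of radius $2\eta$.  Letting $\eta\to0$ and using
\eqref{eq:lap}, we obtain
\[
24\lambda\sys(g)\leq\lambda\sum_j\length_g(\gamma_j)
\leq2\int v\,dA_0\leq2\sqrt{\area(g)\area(g_0)}.
\]
On the other hand, $24\lambda\sys(g_0)=96\tan\varphi=2\area(g_0)$.
Dividing and squaring gives $\sigma(g)\geq\sigma(g_0)$.  Equality in
the Cauchy--Schwarz inequality forces $v$ to be constant.

Near a singularity, $g_0=|z|^{2\beta}|dz|^2$ with $\beta>0$.  Replace
$\log|z|$ on a small disk by a smooth radial subharmonic majorant
which agrees with it near the boundary.  This gives smooth
nonpositively curved metrics conformal to $g_0$.  Their systole is at
least that of $g_0$, and their area tends to that of $g_0$ as the
disks shrink.
\end{proof}

\section{Calabi's surfaces and their bands}\label{sec:bands}

Let $X$ be a closed oriented surface glued from equilateral triangles
of side $1$.  A \emph{midline} of a triangle joins the midpoints of
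two sides.  The midlines assemble into closed geodesics.  Each of
these is the \emph{core} of a flat cylinder of width $\sqrt3/2$ made
of triangles, which we call a \emph{band}.  Two cores cross at the
midpoint of every edge.

\begin{definition}
We say that $X$ is of \emph{Calabi type} if every vertex has degree
between $7$ and $11$, every band has circumference $\sys(X)$, and
every systolic loop is parallel to the core in some closed band.
\end{definition}

The surface $\KK$ comes from Klein's regular map $\{3,7\}_8$; see
\cite[Chapter~8]{CM}.  Its group of orientation-preserving
automorphisms is ${\rm PSL}_2(\mathbb F_7)\cong{\rm GL}_3(\mathbb
F_2)$, and it has $21$ bands of circumference $4$.  Its vertices are
the nonzero vectors of $\mathbb F_7^2$ up to sign.  Two of them are
joined, by a single edge, when their determinant is $\pm1$.  In
particular, two distinct vertices have at most two common neighbors.

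The surface $\FF$ comes from Dyck's regular map $\{3,8\}_6$.  It is
the regular cover of the doubled equilateral triangle with group
$(\Z/4)^2$, branched at the three vertices.  The monodromies
$x_1,x_2,x_3$ have sum zero and any two of them generate the group.
The surface has $16$ bands of circumference $3$.  Its $1$-skeleton is
the complete tripartite graph $K_{4,4,4}$.

\begin{lemma}\label{lem:type}
Both $\KK$ and $\FF$ are of Calabi type.
\end{lemma}

\begin{proof}
Every nontrivial free homotopy class contains a closed geodesic made
of saddle connections, that is, of segments joining vertices with no
vertex in between.  The possible lengths of saddle connections up to
$4$ are $1,\sqrt3,\sqrt7,\sqrt{13}$.  Each of these connections
crosses a band from one side to the other, advancing along it by
$\frac12,\frac32,\frac52,\frac72$, respectively.  It suffices to show
that such a closed geodesic is a band boundary when its length is at
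most $4$ in $\KK$, or at most $3$ in $\FF$.

Consider $\KK$.  A connection of length $\sqrt3$ joins the apexes of
two adjacent triangles.  By the bound on common neighbors, these
apexes are distinct and nonadjacent, and their only common neighbors
are the ends of the shared edge.  This excludes closed geodesics with
pieces of lengths $(\sqrt3)$, $(\sqrt3,1)$, $(\sqrt3,1,1)$ or
$(\sqrt3,\sqrt3)$.  Going the other way around the band, the ends of a
connection of length $\sqrt7$ or $\sqrt{13}$ are joined by one of
length $\sqrt3$ or $1$, respectively.  This excludes $(\sqrt7)$,
$(\sqrt7,1)$ and $(\sqrt{13})$.

Every cycle of three edges bounds a face.  In a geodesic cycle of four
edges, two consecutive edges have three triangles on one side.  They
therefore lie on a band boundary, which also has four edges.  The
bound on common neighbors shows that the two cycles coincide.

Consider $\FF$.  The ends of a connection of length $\sqrt3$ are
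distinct vertices in the same part of $K_{4,4,4}$, hence are
nonadjacent.  The ends of a connection of length $\sqrt7$ are
adjacent, hence distinct.  Only cycles of three edges remain.  Two
consecutive edges of such a cycle lead to different parts of the
graph, so they have an odd number of triangles on each side.  If the
cycle is geodesic, these numbers are $3$ and $5$, and the cycle is a
band boundary.
\end{proof}

\section{Deformations of surfaces of Calabi type}\label{sec:deform}

Let $(X,g)$ be of Calabi type, with systole $L$ and bands
$B_1,\dots,B_N$.  We identify vectors with covectors using $g$.

\subsection{The sixfold cover}
Let $\hat X$ be the set of pairs $(x,e)$, where $x\in X$ is not a
vertex and $e$ is a unit covector at $x$ parallel to a side of a
triangle containing $x$.  This is a sixfold cover of the complement of
the vertices.  Filling in its punctures gives a compact Riemann
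surface $\bar X$, possibly disconnected.  The tautological $1$-form
$\theta$, equal to $e$ at $(x,e)$, is closed.

Let $R$ be the deck transformation which rotates $e$ by $2\pi/3$.  A
form or a cohomology class is \emph{odd} if it changes sign under
$e\mapsto-e$.  We will use the operators
\[
P=\tfrac13\big(1+R^*+(R^*)^2\big),\qquad
J=\tfrac1{\sqrt3}\big(R^*-(R^*)^2\big).
\]
They satisfy $P^2=P$, $JP=0$ and $J^2=P-1$.

The band $B_j$ has two lifts along which $e$ is parallel to the core.
Let $\hat\gamma_j$ be the core of either lift, oriented by $e$.  The
integral of an odd form over $\hat\gamma_j$ does not depend on the
choice.

\subsection{Deformed metrics}
\begin{definition}
A real $1$-form $a$ on $\hat X$ is \emph{admissible} if it is smooth,
closed, odd and compactly supported, and $\int_{\hat\gamma_j}a=0$ for
every $j$.
\end{definition}

Fix an admissible form $a$.  At a point $x$, choose one of the two
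triples $e_k=R^ke$, $k\in\Z/3$, and let $a_k$ be the value of $a$ at
$(x,e_k)$.  For small $\varepsilon$ there is a unique metric
$g_\varepsilon$ for which the three covectors $e_k+\varepsilon a_k$
have norm $1$.  It does not depend on the triple, since $a$ is odd.
It is smooth and agrees with $g$ near the vertices.

\begin{lemma}\label{lem:keep}
For small $\varepsilon$ we have $\sys(g_\varepsilon)\geq L$.
\end{lemma}

\begin{proof}
Lift a band $B$ to the annular cover of $X$ associated with its core.
Let $U$ be its $\eta$-neighborhood in this cover, where $\eta$ is so
small that $a$ vanishes within distance $2\eta$ of the vertices.  The
outer angles of $B$ at the vertices exceed $\pi$.  Hence $U\setminus
B$ consists of rectangles along the boundary edges, alternating with
circular sectors at the vertices.

Extend the direction $e$ of the core by parallelism to $B$ and to the
rectangles.  Let $\beta$ be the form $e+\varepsilon a$ there, and put
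$\beta=0$ on the sectors.  On a ray separating a rectangle from a
sector, $a$ vanishes and $e$ is orthogonal to the ray.  Therefore
$\beta$ is locally the differential of a Lipschitz function.  Its
$g_\varepsilon$-norm is at most $1$ and its period is $L$.  So every
loop in $U$ homotopic to the core has $g_\varepsilon$-length at least
$L$.

By the flat strip theorem, all closed $g$-geodesics homotopic to the
core lie in $B$.  By the Arzel\`a--Ascoli theorem, there is $\eta'>0$
such that loops in this class which leave $U$ have $g$-length at least
$L+\eta'$.  After decreasing $\eta'$, the same bound holds for all
noncontractible loops which are not homotopic to a core.  Since
$g_\varepsilon$ converges uniformly to $g$, all these loops have
$g_\varepsilon$-length greater than $L$ for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:second}
There is a number $A_1$, linear in $a$, such that
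\[
\area(g_\varepsilon)=\area(g)+\varepsilon A_1+\frac{\varepsilon^2}6
\Big(\int_{\hat X}a\wedge Ja+3\int_{\hat X}|Pa|^2\Big)+O(\varepsilon^3).
\]
\end{lemma}

\begin{proof}
Write $e_k^\varepsilon=e_k+\varepsilon a_k$.  Let $2\pi/3+\delta_k$ be
the $g_\varepsilon$-angle from $e_k^\varepsilon$ to
$e_{k+1}^\varepsilon$, so that $\sum\delta_k=0$ and
$\delta_k=O(\varepsilon)$.  Up to $O(\varepsilon^3)$, expanding sines
and cosines gives
\[
\frac2{3\sqrt3}\sum_ke_k^\varepsilon\wedge e_{k+1}^\varepsilon
=\Big(1-\frac16\sum_k\delta_k^2\Big)dA_\varepsilon,\qquad
\Big|\sum_ke_k^\varepsilon\Big|_{g_\varepsilon}^2=\frac12\sum_k\delta_k^2.
\]
As $\sum e_k=0$, it follows that
\[
dA_\varepsilon=\frac2{3\sqrt3}\sum_ke_k^\varepsilon\wedge
e_{k+1}^\varepsilon+\frac{\varepsilon^2}3\Big|\sum_ka_k\Big|^2dA
+O(\varepsilon^3).
\]
Integrate this over $X$.  Summing over the six sheets, we have
\begin{equation}\label{eq:sheets}
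\int_{\hat X}a\wedge Ja=\frac2{\sqrt3}\int_{\hat X}a\wedge R^*a
=\frac4{\sqrt3}\int_X\sum_ka_k\wedge a_{k+1}
\end{equation}
and $\int_{\hat X}|Pa|^2=\frac23\int_X|\sum a_k|^2$.  The formula
follows.
\end{proof}

\subsection{A criterion for instability}
Let $H$ be the odd part of $H^1(\bar X;\R)$.  It carries the
intersection form $\omega$, the Hodge star $*$, and the Hodge norm
$\|u\|^2=\omega(u,*u)$.  Define
\[
Q(u)=\omega(u,Ju)+3\|Pu\|^2=\omega(u,\Lambda u),\qquad \Lambda=J+3{*}P.
\]
The bilinear form $\omega(u,\Lambda u')$ is symmetric, and
$\Lambda^{-1}=-J-\frac13{*}P$.

Given weights $t=(t_1,\dots,t_N)$ on the bands, we define an odd
closed form $a_t$.  On each of the two lifts of $B_j$, let
$\xi\in[0,1]$ be the affine transverse coordinate increasing to the
left of $e$, and set
\begin{equation}\label{eq:at}
a_t=t_j\,b(\xi)\,d\xi.
\end{equation}
Here $b$ is a bump function of integral $1$, symmetric about $\frac12$
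and supported near it.  The class $u_t\in H$ of $a_t$ satisfies
\begin{equation}\label{eq:dual}
\omega(u,u_t)=2\sum_jt_j\int_{\hat\gamma_j}u\qquad(u\in H).
\end{equation}
Put
\[
A(t)=2\sum_{\text{edges}}t_jt_k,
\]
where $B_j$ and $B_k$ are the two bands crossing the edge.  For
$a=a_t$, each crossing of two cores contributes $t_jt_k$ to the last
integral in \eqref{eq:sheets}.  Consequently
\begin{equation}\label{eq:Qstar}
Q^*(t):=Q(\Lambda^{-1}u_t)=\frac2{\sqrt3}A(t)+\frac13\|Pu_t\|^2.
\end{equation}

\begin{proposition}\label{prop:crit}
Let $\Gamma$ be a group of orientation-preserving automorphisms of the
triangulation of $X$, with $n$ orbits of bands.  Let $m$ be the real
dimension of the space of $\Gamma$-invariant holomorphic quadratic
differentials on $X$.  Suppose that $Q^*$ is positive definite on a
space $W$ of $\Gamma$-invariant weights with $\dim W>n-m$.  Then the
conclusion of Theorem~\ref{thm:C} holds for $X$.
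\end{proposition}

\begin{proof}
We first find an $m$-dimensional space $H_-$ of $\Gamma$-invariant
classes on which $Q$ is negative definite.  The form
$\theta_\C=\theta+i{*}\theta$ is holomorphic and nowhere zero on $\hat
X$, and $R^*\theta_\C=\mu\theta_\C$ for a primitive cube root of unity
$\mu$.  If $q$ is a holomorphic quadratic differential on $X$, then
$q/\theta_\C$ is an odd holomorphic $1$-form on $\hat X$.  Near a
vertex of degree $d$ it is $O(|z|^{1-d/6})|dz|$ in a conformal
coordinate of $X$.  As $d<12$, it is square integrable, so it extends
holomorphically to $\bar X$.

The operator $R^*$ multiplies $q/\theta_\C$ by $\mu^{-1}$.  Hence
$u=\re(q/\theta_\C)$ satisfies $Pu=0$, and $u\wedge R^*u$ has the sign
opposite to that of $\theta\wedge R^*\theta$, which is positive.  Thus
$Q(u)<0$ for $q\neq0$.  Taking $q$ invariant gives $H_-$.

The form $Q$ is positive definite on $W'=\{\Lambda^{-1}u_t: t\in W\}$.
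Project $H_-$ onto the $Q$-orthogonal complement of $W'$.  The image
is again an $m$-dimensional space of invariant classes on which $Q$ is
negative definite.  Its elements satisfy $\omega(u,u_t)=0$ for $t\in
W$.  Requiring this for all invariant $t$ imposes $n-\dim W<m$ further
linear conditions.  We obtain an invariant class $u$ with $Q(u)<0$.
By \eqref{eq:dual} and invariance, all its periods on the curves
$\hat\gamma_j$ vanish.

Represent $(1-P)u$ by an odd form $a'$ with compact support in $\hat
X$ and $Pa'=0$.  The harmonic representative of $Pu$ is exact near the
punctures.  Cutting off its local primitives logarithmically, and
averaging over the deck group with the appropriate signs, gives a
compactly supported odd $R$-invariant representative $a''$ with
$\int|a''|^2$ as close to $\|Pu\|^2$ as we wish.  Then $a=a'+a''$ is
admissible, and the coefficient of $\varepsilon^2$ in
Lemma~\ref{lem:second} can be made negative.  Changing the sign of $a$
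if necessary, we have $A_1\leq0$.  Lemma~\ref{lem:keep} completes the
proof.
\end{proof}

\begin{remark}
The criterion applies in every genus $p\geq2$.  Euler's formula bounds
the number of triangles by $28(p-1)$, so $N\leq42(p-1)/L$.  Take
$\Gamma$ trivial, so that $m=6p-6$, and let $W$ be the constant
weights.  It follows that no surface of Calabi type with $L\geq7$ is a
local minimum of $\sigma$.
\end{remark}

\section{Calabi's surfaces are not local minima}\label{sec:local}

We prove Theorem~\ref{thm:C} by applying Proposition~\ref{prop:crit}
to the two surfaces.

\subsection{The Fermat quartic}
Take $X=\FF$ and $\Gamma$ trivial, so that $n=16$ and $m=12$.  The
doubled triangle has a single core, made of six midlines.  Its double
point on the edge opposite the $i$th vertex splits it into two simple
loops, which go around that vertex in opposite directions.  The bands
of $\FF$ can therefore be labeled by $(\Z/4)^2$ in such a way that the
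band $x$ crosses the six bands $x\pm x_i$, once each.

The eigenvalues of the quadratic form $A$ are thus
$2\sum_i\re\chi(x_i)$, where $\chi$ runs over the characters of
$(\Z/4)^2$.  The trivial character gives $6$.  The six characters for
which $(\chi(x_1),\chi(x_2),\chi(x_3))$ is a permutation of
$(1,\sqrt{-1},-\sqrt{-1})$ give $2$.  By \eqref{eq:Qstar}, the form
$Q^*$ is positive definite on a space of dimension $7>n-m$.  This
proves Theorem~\ref{thm:C} for $\FF$.

\subsection{A quotient of the Klein quartic}
Now take $X=\KK$.  Let $\Gamma\cong S_4$ be the stabilizer in ${\rm
GL}_3(\mathbb F_2)$ of a nonzero vector.  Elements of order $2$, $3$
and $7$ act on the seven nonzero vectors with cycle types
\begin{equation}\label{eq:types}
(2,2,1,1,1),\qquad(3,3,1),\qquad(7).
\end{equation}
So $\KK/\Gamma$ is a sphere with a single vertex.  It consists of two
whole triangles $T_1,T_2$ and the quotient $T_0$ of a triangle by its
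rotation.  It has two ordinary edges, and three edges folded at their
midpoints $p_1,p_2,p_3$.  As an orbifold it has four cone points,
namely the $p_i$ and the center of $T_0$.  Hence $m=2$.

Since $T_0$ has only one side and the quotient is connected, the
pieces form a chain.  We number them so that $T_0$ meets $T_1$ along
an edge with midpoint $p_4$, and $T_1$ meets $T_2$ along an edge with
midpoint $p_5$.  The point $p_1$ is on $T_1$, while $p_2,p_3$ are on
$T_2$.  A projected core turns back at $p_1,p_2,p_3$ and goes straight
through $p_4,p_5$.  After exchanging $p_2$ and $p_3$ if necessary, the
seven midlines form the three arcs
\[
\alpha_1=p_2p_3,\qquad\alpha_2=p_1p_5p_2,\qquad
\alpha_3=p_1p_4p_4p_5p_3.
\]
They correspond to orbits of $3$, $6$ and $12$ bands, so $n=3$.  Let
$t=(t_1,t_2,t_3)$ be the weights of these orbits.  Each of
$p_1,p_2,p_3$ has $12$ preimages in $\KK$, and each of $p_4,p_5$ has
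$24$.  Therefore
\[
A(t)=24\,(t_1t_2+t_1t_3+3t_2t_3+2t_3^2).
\]
In the coordinates $s_1=t_1-t_3$, $s_2=t_2-t_3$ and
$s_0=t_3+(s_1+2s_2)/7$, this becomes
\begin{equation}\label{eq:A}
A(t)=168s_0^2-\frac{24}7\,(s_1^2-3s_1s_2+4s_2^2).
\end{equation}

\subsection{An elliptic curve}
Let $E$ be the quotient of $\bar X$ by the group $\langle
R\rangle\times\Gamma$, of order $72$.  It is the double cover of
$\KK/\Gamma$ given by the choice of a triple $(e_0,e_1,e_2)$.  The two
triples are exchanged around $p_1,p_2,p_3$ and around the vertex, but
not around the center of $T_0$.  Thus $E$ is an elliptic curve,
branched over these four points.

The arc $\alpha_i$ lifts to a closed curve $\hat\alpha_i$ in $E$,
oriented by the triple.  The form $3Pa_t$ descends to a form on $E$
whose class $w_t$ is Poincar\'e dual to $\sum t_i\hat\alpha_i$, up to
sign.  We have $\|Pu_t\|^2=8\|w_t\|^2$.

The class $w_t$ is unchanged if $b$ is replaced by the constant $1$ in
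\eqref{eq:at}.  Over a triangle whose midlines have weights
$t,t',t''$, this representative has energy
\[
\frac1{\sqrt3}\,(t^2+t'^2+t''^2-tt'-t't''-t''t)
\]
on each of the two sheets.  In particular, $w_{(1,1,1)}=0$.  The
weights on $T_0$, $T_1$ and $T_2$ are $(t_3,t_3,t_3)$, $(t_2,t_3,t_3)$
and $(t_1,t_2,t_3)$.  Hence
\begin{equation}\label{eq:flat}
\|w_t\|^2\leq\frac2{\sqrt3}\,(s_1^2-s_1s_2+2s_2^2).
\end{equation}

The arcs $\alpha_1$ and $\alpha_2$ are simple and meet only at the
branch point $p_2$.  Their lifts cross exactly once, so they form a
basis of $H_1(E;\Z)$.  Up to complex conjugation, we may write
$E=\C/(\Z+\Z\zeta)$ with $\zeta=x+iy$ and $y>0$, where $\hat\alpha_1$
and $\hat\alpha_2$ have periods $1$ and $\zeta$.  Then
$\|w_t\|^2=|s_1+s_2\zeta|^2/y$.  From \eqref{eq:Qstar} and
\eqref{eq:A} we get
\begin{equation}\label{eq:final}
\frac{\sqrt3}2\,Q^*(t)=168s_0^2-\frac{24}7\,(s_1^2-3s_1s_2+4s_2^2)
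+\frac4{\sqrt3}\,\frac{|s_1+s_2\zeta|^2}y.
\end{equation}

\subsection{The period}
\begin{lemma}\label{lem:j}
The $j$-invariant of $E$ is $-3592\pm744\sqrt{-7}$.
\end{lemma}

\begin{proof}
Consider the map of degree seven from $\KK/\Gamma$ to the quotient of
$\KK$ by ${\rm GL}_3(\mathbb F_2)$, first studied by Klein.  Put the
vertex at infinity in both spheres, and the image of the face centers
at $0$.  By \eqref{eq:types}, the map is a polynomial $F$ with two
triple roots and one simple root.  Its remaining critical points, $p_4$
and $p_5$, are distinct and have the same nonzero value.

Translate the coordinate so that the triple roots are opposite.  The
simple root is then nonzero, for otherwise $F$ would be odd and the
two critical values would be opposite.  After scaling,
\[
F(z)=(z^2-7\delta)^3(z-7),\qquad
F'(z)=7(z^2-7\delta)^2(z^2-6z-\delta).
\]
In the remainder of $F$ modulo $z^2-6z-\delta$, the coefficient of $z$
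is
\[
-216\,(\delta+9)(\delta^2-3\delta+4).
\]
It must vanish, and $\delta\neq-9$ because $p_4\neq p_5$.  So
$\delta=(3\pm\sqrt{-7})/2$.  Dividing $F-F(p_4)$ by
$(z^2-6z-\delta)^2$ leaves the cubic with roots $p_1,p_2,p_3$.  Thus
$E$ has the equation
\[
Y^2=z^3+5z^2+(24-19\delta)z+108-83\delta.
\]
Its invariant $c_4$ is $16(57\delta-47)$, and its discriminant is
$1792(449-87\delta)$.  Using $\delta^2=3\delta-4$, we find
$j(E)=-16(85+93\delta)$, as claimed.
\end{proof}

\begin{lemma}\label{lem:zeta}
We have $x\geq-0.575$ and $1.34\leq y\leq1.355$.
\end{lemma}

\begin{proof}
Let $\tau$ be the modulus of $E$ in the standard fundamental domain,
and put $q=e^{2\pi i\tau}$.  Then $|q|\leq q_0=e^{-\pi\sqrt3}$, where
$1/q_0<231$.  We have
\[
j(E)-744=q^{-1}+\sum_{k\geq1}c_kq^k,
\]
where the $c_k$ are positive and
$744+\sum c_kq_0^k=j(i\sqrt3/2)-e^{\pi\sqrt3}<2079$; see the proof of
\cite[Lemma~1]{BMZ}.  The last sum in the display is therefore bounded
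by $1335\,|q|/q_0$.

By Lemma~\ref{lem:j}, the number $j(E)-744$ has modulus
$4761.8\ldots$ and argument $\pm2\pi\cdot0.4321\ldots$.  Hence
$|q^{-1}|>3426$, and then $q^{-1}$ differs from $j(E)-744$ by less
than $91$.  Taking logarithms, we obtain
\[
0.425<|\re\tau|\leq\tfrac12,\qquad1.34<\im\tau<1.355.
\]

It remains to compare $\zeta$ with $\tau$.  Inequality \eqref{eq:flat}
gives
\[
\frac1y\leq\frac2{\sqrt3}<1.34,\qquad
\frac{x^2+y^2}y\leq\frac4{\sqrt3}.
\]
In the period lattice, every vector which is not a multiple of a
shortest one has squared length at least $\im\tau$ times the covolume.
So the first inequality shows that the primitive vector $1$ is a
shortest one.  Thus $y=\im\tau$ and $x\equiv\pm\re\tau\pmod1$.  The
second inequality gives $x^2\leq4/3$.  Together these force
$x\geq-1+|\re\tau|>-0.575$.
\end{proof}

\subsection{Conclusion}
Restrict \eqref{eq:final} to the plane $W$ on which $(s_1,s_2)$ is a
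multiple of $(5,2)$.  The form $Q^*$ is positive definite on $W$
exactly when
\[
\frac{(5+2x)^2}y+4y>\frac{66\sqrt3}7=16.330\ldots
\]
On the range given by Lemma~\ref{lem:zeta}, the left side is
increasing in $x$ and decreasing in $y$.  It is therefore at least
\[
\frac{3.85^2}{1.355}+4\cdot1.355=16.359\ldots
\]
Since $\dim W=2>n-m=1$, Proposition~\ref{prop:crit} applies.  This
proves Theorem~\ref{thm:C} for $\KK$. \qed

\begin{remark}
The form $A$ alone has just one positive direction in \eqref{eq:A}.
For the Klein quartic, the second one comes from the Hodge norm, and
the two sides of the last inequality differ by less than one percent.
This is the reason for identifying $E$ exactly.
\end{remark}

\end{document}
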